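\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\va}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{\textbf{Tangent cones and Hessian asymptotics for\\ Monge-Amp\`ere equations with point masses}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Convex solutions of $\det\nabla^2u=1+\sum a_i\delta_{P_i}$ in $\R^n$, $n\ge3$, can be singular on polytopes spanned by the points $P_i$. We prove that the tangent cone at each $P_i$ is smooth precisely away from the directions of these polytopes, and we expand the solution to all orders in the remaining directions. This answers a question of Mooney and Rakshit, in every dimension and with no symmetry assumption. We also bound the Hessian by the inverse distance to the singular set, find the order of each of its eigenvalues along a Lipschitz singular edge, and identify the exact profile along the edge when there are two masses.
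\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{tangent cone} of a convex function $u$ at a point $P$ is the function
\[
h(x)=\lim_{r\to0^+}\frac{u(P+rx)-u(P)}{r}=\max_{y\in\pa u(P)}x\cdot y .
\]
We call $u$ a \emph{generalized solution} of $\det\nabla^2u=\mu$ if $|\pa u(E)|=\mu(E)$ for every Borel set $E$. This paper concerns the behavior, near their singularities, of generalized solutions of
\be\label{eq:main}
\det\nabla^2u=1+\sum_{i=1}^m a_i\delta_{P_i}\quad\mbox{in }\R^n .
\ee
Throughout, $n\ge3$, the points $P_i$ are distinct, and $a_i>0$.

Caffarelli and Li \cite{CL} proved that every solution of \eqref{eq:main} is asymptotic to a quadratic polynomial at infinity. Jin and Xiong \cite{JX} showed that the polynomial and the masses determine the solution, and described all solutions modulo affine equivalence. They also proved that the Hessian grows at most like the inverse distance to a convex singular set. Near an isolated mass of a strictly convex solution, the picture is complete. Savin \cite{S} showed that $\pa u(P)$ is uniformly convex with $C^{1,1}$ boundary, and Huang, Tang and Wang \cite{HTW} showed that the tangent cone is smooth away from its vertex. Local estimates on the strictly convex part of the boundary of $\pa u(P)$ were obtained by Jin, Tu and Xiong \cite{JTX1}.

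Several masses can interact. Put $K_i=\pa u(P_i)$. If some of the $K_i$ have a common point, then $u$ is affine on the convex hull of the corresponding $P_i$. Let $\Sigma$ be the union of all these polytopes, including the points $P_i$ themselves. It is the singular set of $u$ (Lemma \ref{lem:dual}). Motivated by semi-flat Calabi-Yau metrics, Mooney \cite{M} and Mooney and Rakshit \cite{MR} constructed solutions for which $\Sigma$ is the $\lceil n/2-1\rceil$-skeleton of a given convex polytope. These singularities persist when the masses are perturbed \cite{MR}. We refer to \cite{RS} for further examples, and to \cite{JTX2} for a condition under which $\Sigma$ is finite.

Mooney and Rakshit \cite[Section 5, Question 2]{MR} asked for the asymptotics of $\nabla^2u$ near the vertices of $\Sigma$. As a first goal they proposed two masses in $\R^3$ with axial symmetry, and asked whether the tangent cone at a mass is then smooth away from a ray. Our first theorem gives an affirmative answer for every solution of \eqref{eq:main}. Let $h_i$ be the tangent cone of $u$ at $P_i$, and let
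\[
\Sigma_i=\{x:\ P_i+rx\in\Sigma\mbox{ for all small }r>0\}.
\]

\begin{thm}\label{thm:vertex}
Let $u$ be a generalized solution of \eqref{eq:main}, and let $1\le i\le m$.
\begin{itemize}
\item[(i)] The function $h_i$ is smooth in $\R^n\setminus\Sigma_i$, and $A(\theta)=\nabla^2_{\mathbb S^{n-1}}h_i+h_iI$ is positive definite on $\mathbb S^{n-1}\setminus\Sigma_i$. At no point of $\Sigma_i$ is $h_i$ of class $C^{1,\alpha}$ with $\alpha>1-\frac2n$.
\item[(ii)] Near each direction in $\mathbb S^{n-1}\setminus\Sigma_i$, the quotient $(u(P_i+r\theta)-u(P_i))/r$ is a smooth function of $(\theta,r^n)$ up to $r=0$. Locally uniformly in $\theta\in\mathbb S^{n-1}\setminus\Sigma_i$,
\[
u(P_i+r\theta)=u(P_i)+rh_i(\theta)+\frac{r^{n+1}}{n(n+1)\det A(\theta)}+O(r^{2n+1}),
\]
and, in the splitting $\R^n=\theta^\perp\oplus\R\theta$,
\[
\nabla^2u(P_i+r\theta)=
\begin{pmatrix}
r^{-1}A(\theta)+O(r^{n-1})&O(r^{n-1})\\[1mm]
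O(r^{n-1})&r^{n-1}/\det A(\theta)+O(r^{2n-1})
\end{pmatrix}.
\]
\end{itemize}
\end{thm}

The next estimate holds in all directions. In \cite{JX} the distance is taken to the convex hull of the singular set, which gives no information inside that hull.

\begin{thm}\label{thm:hessian}
Let $u$ be a generalized solution of \eqref{eq:main}. For each $R>0$ there is a constant $C$ such that
\[
|\nabla^2u(x)|\le\frac{C}{\dist(x,\Sigma)}\quad\mbox{for }x\in B_R\setminus\Sigma .
\]
\end{thm}

By Theorem \ref{thm:vertex} this rate cannot be improved. We next describe what happens along an edge. We call $[P_i,P_j]$ a \emph{Lipschitz edge} if $D=K_i\cap K_j$ has dimension $n-1$ and meets no other $K_l$. The second condition is automatic for $n=3,4$, and in these dimensions the edges in the examples of \cite{MR} are of this type. After a unimodular affine change of variables and subtraction of an affine function, the edge is $[-e_1,e_1]$ and $u$ vanishes on it. Write $x=(z,x')\in\R\times\R^{n-1}$ and $\rho=|x'|$. Then $D$ is a convex body in $\R^{n-1}$, and we denote its support function by $h_D$. The notation $a\approx b$ means that $a/b$ lies between two positive constants.

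\begin{thm}\label{thm:edge}
For a Lipschitz edge normalized as above, the following hold.
\begin{itemize}
\item[(i)] The body $D$ is uniformly convex and has $C^{1,1}$ boundary.
\item[(ii)] For $|z|\le z_0<1$ and small $\rho>0$, we have $u(z,x')-h_D(x')\approx\rho^{n/2}$. The matrix $\nabla^2u$ has $n-2$ eigenvalues $\approx\rho^{-1}$, one eigenvalue $\approx\rho^{n/2-2}$, and one eigenvalue $\approx\rho^{n/2}$.
\item[(iii)] The tangent cone $h$ at $-e_1$ satisfies $h(1,x')-h_D(x')\approx\rho^{n/2}$ for small $\rho$. The corresponding statement holds at $e_1$.
\end{itemize}
\end{thm}

Thus every Lipschitz edge has the orders of the well known model $\rho+\rho^{n/2}(1+z^2)$; see \cite{C3}. For two masses the profile is explicit. In this case $u$ can also be normalized to depend only on $z$ and $\rho$, so that $D$ is a ball centered at the origin.

\begin{thm}\label{thm:two}
Let $m=2$, and suppose that $D$ has radius $R>0$. Then, as $\rho\to0$,
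\[
u=R\rho+\rho^{n/2}\big(G(z)^{1-n/2}+o(1)\big)
\]
locally uniformly in $|z|<1$, where $G$ is the positive solution of
\[
G''+\frac{8R^{2-n}}{n(n-2)^2}\,G^{n-1}=0\quad\mbox{in }(-1,1),\qquad G(\pm1)=0 .
\]
The error remains $o(1)$ after any number of applications of $\pa_z$ and $\rho\pa_\rho$.
\end{thm}

We do not obtain two-sided Hessian estimates at points that approach a vertex tangentially to $\Sigma$, or along faces other than Lipschitz edges. There we prove only the upper bound of Theorem \ref{thm:hessian}.

Our starting point is a pair of ideas from \cite{JX}. The Legendre transform, used there to characterize ellipsoids, turns a point mass into a convex body on which the dual function is affine. Pogorelov's estimate, with a cut-off that vanishes on a hyperplane avoiding the singularities, gives bounds of the order of the inverse distance. The new difficulty is that the bodies $K_i$ touch each other. A corner of $K_i$ at such a contact would make $h_i$ degenerate in directions outside $\Sigma_i$. Proposition \ref{prop:corner} excludes such corners, and it is the main step toward Theorem \ref{thm:vertex}.

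We also use the tilted sections and the level set form of Pogorelov's estimate introduced by Savin \cite{S}, and we extend them from a vertex to an edge. The partial Legendre transform in Section \ref{sec:vertex} and the equation for the quotient $\Phi$ there come from \cite{HTW}. For a vertex, Sections \ref{sec:twosided} and \ref{sec:smooth} amount to a local form of the theorems in \cite{S,HTW} and overlap with \cite{JTX1}. We give full proofs because only a part of $\pa K_i$ is regular.

In Section \ref{sec:dual} we study the dual problem, prove Theorem \ref{thm:hessian}, and exclude corners. Section \ref{sec:twosided} contains two-sided estimates that treat vertices and edges together. Theorem \ref{thm:vertex} is proved in Section \ref{sec:vertex}, and Theorems \ref{thm:edge} and \ref{thm:two} in Section \ref{sec:edge}.

\section{The dual problem}\label{sec:dual}

\subsection{The singular set and a Hessian estimate}

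We use the comparison principle and the following standard facts; see \cite{C1,C2,C3,F,G}.
\begin{itemize}
\item[(A)] Suppose $\det\nabla^2u\ge1$ and $\ell$ is affine. If $0\le u-\ell\le H$ on a convex set $T$, then $|T|\le C(n)H^{n/2}$. If $\ell$ supports $u$, then $\dim\{u=\ell\}<n/2$.
\item[(B)] Suppose $\det\nabla^2u=1$ near $x_0$ and $\ell$ supports $u$ at $x_0$. If $\{u=\ell\}\ne\{x_0\}$, then $x_0$ is not an extreme point of $\{u=\ell\}$.
\item[(C)] Suppose $T$ is bounded, open and convex, $\det\nabla^2w=1$ in $T$, and $w=0$ on $\pa T$. Then $w$ is smooth in $T$,
\[
(\max|w|)^{n/2}\le C(n)|T|,\qquad |w|\,|\nabla^2w|\le C(n,\sup_T|\nabla w|).
\]
If $T\subset B_R$ and $w(x)\le-c<0$, then on a ball of definite size around $x$ all derivatives of $w$ are bounded and $\nabla^2w$ is uniformly positive. The constants depend only on $n$, $R$, $c$ and the order of the derivative.
\end{itemize}

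By \cite{CL}, $u$ grows quadratically. Hence its Legendre transform $v$ is finite, and the sublevel sets of $u$ minus any affine function are bounded. The same is true of $v$. With $\ell_i(y)=P_i\cdot y-u(P_i)$ we have
\[
v\ge\max_i\ell_i,\qquad K_i=\{v=\ell_i\},\qquad |K_i|=a_i>0 .
\]

\begin{lem}\label{lem:dual}
If $y\in\bigcup K_i$, then $\pa v(y)=\conv\{P_i:y\in K_i\}$, and each of these $P_i$ is a vertex of $\pa v(y)$. The function $u$ is smooth exactly outside $\Sigma$, and
\be\label{eq:dual}
\det\nabla^2v=\chi_{\R^n\setminus\bigcup K_i}.
\ee
\end{lem}

\begin{proof}
The set $\pa v(y)$ is the compact set on which $u$ agrees with its supporting function of slope $y$. By (B), it is either a point or has all its extreme points among the $P_i$. This gives the formula for $\pa v(y)$. If $P_i$ were interior to a segment on which $u$ is affine, then $K_i$ would lie in a hyperplane. So $P_i$ is a vertex.

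If $x\notin\Sigma$, every supporting function at $x$ touches $u$ only at $x$, and $u$ is smooth near $x$ by (C). Near a point of $\Sigma$, either there is a mass or $u$ is affine on a segment, so $u$ cannot be $C^2$. Every subgradient at a point of $\Sigma$ lies in some $K_i$. Hence $v$ is smooth with $\det\nabla^2v=1$ outside $\bigcup K_i$. Finally, $\pa v(\bigcup K_i)=\Sigma$ has measure zero by (A).
\end{proof}

In particular, $\Sigma_i$ is the union over $y\in K_i$ of the cones generated by $\pa v(y)-P_i$.

\begin{proof}[Proof of Theorem \ref{thm:hessian}]
Take a closed cube $Q_0\supset B_R\cup\Sigma$ and a closed cube $Q\supset\pa u(Q_0)$. The function
\[
\bar u(x)=\max_{y\in Q}\Big(x\cdot y-\max_i\ell_i(y)\Big)
\]
is convex and piecewise affine. For $x\in Q_0$ and $y\in\pa u(x)$ we have $\bar u(x)\ge x\cdot y-v(y)=u(x)$. Equality forces $y\in\bigcup K_i$, and thus $x\in\Sigma$. We claim that
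\be\label{eq:gap}
\bar u-u\ge c\dist(\cdot,\Sigma)\quad\mbox{in }Q_0 .
\ee
Divide $Q_0$ into polytopes on which $\bar u$ is affine. On each of them $\bar u-u$ is concave and nonnegative. A simplex of the barycentric subdivision has as vertices the barycenters $b_0,\dots,b_n$ of a chain of faces $F_0\subset\dots\subset F_n$. If $\bar u-u$ is positive at every $b_l$, it is bounded below on the simplex. Otherwise let $j$ be the largest index at which it vanishes. Then it vanishes on $F_j$, so $F_j\subset\Sigma$. At $x=\sum t_lb_l$, concavity gives $\bar u-u\ge c\sum_{l>j}t_l\ge c'\dist(x,F_j)$. This proves \eqref{eq:gap}.

Given $x\in Q_0\setminus\Sigma$, let $y$ attain the maximum defining $\bar u(x)$, and put $\ell(\tilde x)=\tilde x\cdot y-\max_i\ell_i(y)$. Then $\ell(P_i)\le u(P_i)$ for all $i$. So the open set $\{u<\ell\}$ contains no mass, and it lies in a fixed ball. Since $(\ell-u)(x)=(\bar u-u)(x)$, the theorem follows from (C) and \eqref{eq:gap}.
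\end{proof}

\subsection{Absence of corners}

In this subsection $y_0\in K_i$ and $F=\pa v(y_0)\neq\{P_i\}$. We translate and subtract an affine function so that $P_i=0$, $y_0=0$ and $u(0)=0$. Then
\[
u,v\ge0,\qquad F=\{u=0\},\qquad K_i=\{v=0\}.
\]
For $P_j\in F\setminus\{0\}$ we have $\ell_j(y)=P_j\cdot y$. Hence $P_j\cdot y\le0$ on $K_i$ and $P_j\cdot y\ge0$ on $K_j$. We call a vector $\zeta$ \emph{inward} if $P_j\cdot\zeta<0$ for all these $j$. Interior points of $K_i$ are inward. For $0<H<1$ let
\[
E_H=\{y:\ |x\cdot y|\le H\mbox{ whenever }u(x)\le H\}.
\]

\begin{lem}\label{lem:translate}
We have $|E_H|\ge cH^{n/2}$. There is $\lambda\in(0,1/4]$ with the following property. For every inward $\zeta$ and every $\vartheta>0$ there are $M$ and $H_0>0$ such that, if $H<H_0$ and $A\subset\lambda E_H$ is a Borel set with $|A|\ge\vartheta|E_H|$, then
\[
(A+\sigma H\zeta)\cap K_i\ne\emptyset\quad\mbox{for some }\sigma\in(0,M].
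\]
The constants are uniform when $y_0$ varies in a compact set on which $\pa v=F$.
\end{lem}

\begin{proof}
Let $T=\{u\le H\}$ and $\hat T=\conv(T\cup-T)$, so that $E_H$ is $H$ times the polar body of $\hat T$. By (A) and John's lemma,
\be\label{eq:volumes}
|\hat T|\le CH^{n/2}\le C'|E_H| .
\ee
If $u(x)>H$, then $Hx/u(x)\in T$. Hence $x\cdot y\le\max\{H,u(x)\}$ for all $x$ and all $y\in E_H$, and so $v\le H$ on $E_H$. Since $T$ contains a ball of radius $cH$ centered at $0$, the sets $E_H$ are uniformly bounded. Choose $\lambda$ so that $\lambda E_H$ stays a fixed distance from every $K_l$ with $P_l\notin F$.

Let $\sigma_0=\max_j|P_j\cdot\zeta|^{-1}$, the maximum being over $P_j\in F\setminus\{0\}$. For an integer $N$ to be chosen, put $M=N\sigma_0$ and
\[
A_l=A+l\sigma_0H\zeta,\qquad l=1,\dots,N .
\]
Since $|P_j\cdot y|\le H/4$ on $A$, the $A_l$ are disjoint and miss every $K_j$ with $P_j\in F\setminus\{0\}$. For small $H$ they also miss the bodies whose mass is not in $F$. If they all miss $K_i$, then \eqref{eq:dual} gives
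\be\label{eq:mass}
\Big|\pa v\Big(\bigcup A_l\Big)\Big|\ge N\vartheta|E_H| .
\ee

The derivative of $v$ at $0$ in the direction $\zeta$ is $\max_{x\in F}x\cdot\zeta=0$. Thus $v(2MH\zeta)\le H$ for small $H$. By Dini's theorem this is uniform in $y_0$. If $y\in A_l$ and $e\in E_H/4$, then $y+e$ is the midpoint of a point of $E_H$ and a point of $[0,2MH\zeta]$. Hence $v(y+e)\le H$. For $x\in\pa v(y)$ we obtain
\[
x\cdot e\le v(y+e)-v(y)\le H\quad\mbox{for all }e\in E_H/4,
\]
that is, $x\in4\hat T$. By \eqref{eq:volumes}, this contradicts \eqref{eq:mass} once $N>C(n)/\vartheta$.
\end{proof}

\begin{prop}\label{prop:corner}
If $\nu\cdot y\le0$ for all $y\in K_i$, then $\nu$ lies in the cone generated by $F$.
\end{prop}

\begin{proof}
Otherwise there is $\zeta$ with $\nu\cdot\zeta>0$ and $x\cdot\zeta\le0$ on $F$. Adding a small inward vector, we may assume that $\zeta$ is inward. The set $A=\{y\in\lambda E_H:\nu\cdot y\ge0\}$ has volume at least $\lambda^n|E_H|/2$. But $\nu\cdot y>0$ on $A+\sigma H\zeta$ for every $\sigma>0$, so no such translate meets $K_i$. This contradicts Lemma \ref{lem:translate}.
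\end{proof}

We record one more consequence of Lemma \ref{lem:translate}. Fix an inward $\zeta$. Given a unit vector $e$, let $y^*$ maximize $y\cdot e$ on $E_H$, and take $A=\lambda(3y^*+E_H)/4$. For small $H$ we find $y\in K_i$ with
\be\label{eq:bulge}
y\cdot e\ge\frac\lambda2\max_{\tilde y\in E_H}\tilde y\cdot e-MH|\zeta\cdot e|,\qquad |x\cdot y|\le CH\quad\mbox{for all }x\in F .
\ee

\begin{prop}\label{prop:rough}
If $x_0\in F\setminus\{0\}$ and $h_i$ is $C^{1,\alpha}$ at $x_0$, then $\alpha\le1-2/n$.
\end{prop}

\begin{proof}
Since $h_i\ge0$ and $h_i(x_0)=0$, we have $y\cdot(x_0+w)\le C|w|^{1+\alpha}$ for $y\in K_i$ and small $w$. Taking $w$ parallel to $y$, of length $c|y|^{1/\alpha}$, gives
\[
|y|^{1+1/\alpha}\le C|x_0\cdot y|\quad\mbox{on }K_i .
\]
The set $E_H$ has width at most $CH$ in the direction $x_0$, and volume at least $cH^{n/2}$. So it contains a point of norm at least $cH^{\frac{n-2}{2n-2}}$. By \eqref{eq:bulge}, there is $y\in K_i$ with $|y|\ge cH^{\frac{n-2}{2n-2}}$ and $|x_0\cdot y|\le CH$. Letting $H\to0$ yields $(n-2)(1+1/\alpha)\ge2n-2$.
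\end{proof}

\section{Two-sided estimates near a vertex or an edge}\label{sec:twosided}

In this section either $k=0$, $F=\{P_i\}$ and $D=K_i$, or $k=1$, $F=[P_i,P_j]$ is a Lipschitz edge and $D=K_i\cap K_j$. We normalize so that $F=\{0\}$ or $F=[-e_1,e_1]$, and $u=0$ on $F$. Write $x=(z,x')$ and $y=(q,y')$, where the variables $z,q\in\R$ are absent if $k=0$. Then $D=\pa u(0)$ is a convex body in $\R^{n-k}$, and
\be\label{eq:hD}
u(z,x')\ge h_D(x')=\lim_{r\to0^+}u(0,rx')/r .
\ee

We call $\nu\in\R^{n-k}\setminus\{0\}$ \emph{regular} if $\pa v(y)=F$ for every $y$ that maximizes $\nu\cdot y'$ on $D$. If $k=1$, every direction is regular. If $k=0$, Proposition \ref{prop:corner} shows that every $\nu\notin\Sigma_i$ is regular.

Fix a regular $\nu$. After subtracting a linear function, we may assume that $0$ is a maximizer. After a unimodular change of $x'$, we may assume that $\nu=e_n$ and that $-b_0e_n$ is interior to $D$ for some $b_0>0$. Write $x'=(x'',s)$ and $y'=(p,y_n)$. Put $g(q)=|q|$ if $k=1$, and $g=0$ if $k=0$. Then
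\[
u\ge0,\qquad\{u=0\}=F,\qquad v\ge g,\qquad\{v=0\}=D\subset\{y_n\le0\}.
\]
Finally, let
\[
T_\va=\{u<\va s\},\qquad\gamma=\frac{n-k+1}{k+1}.
\]
Thus $\gamma=n+1$ at a vertex and $\gamma=n/2$ along an edge.

\subsection{Curvature of the dual face}

\begin{lem}\label{lem:upper}
For some $\va_0>0$ we have $|\nabla^2u|\le C/s$ in $T_{\va_0}$. The function $h_D(\cdot,1)$ is $C^{1,1}$ near $0$, and $D\cap\{y_n=0\}=\{0\}$.
\end{lem}

\begin{proof}
The masses in $F$ have $s=0$, and $u>0$ at the other masses. So $T_{2\va_0}$ contains no mass if $\va_0$ is small. We apply (C) to $u-2\va_0s$, whose absolute value is at least $\va_0s$ in $T_{\va_0}$. This gives the first claim.

Since $h_D(0,1)=0$, the points $(0,s\xi,s)$ lie in $T_{\va_0}$ for small $\xi$ and small $s>0$. Hence the functions $\xi\mapsto u(0,s\xi,s)/s$ have uniformly bounded Hessians near $0$. So does their limit $h_D(\cdot,1)$. In particular $h_D$ is differentiable at $e_n$, and the maximizer is unique.
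\end{proof}

\begin{lem}\label{lem:lower}
Near $0$, the boundary of $D$ is a $C^{1,1}$ graph. Consequently $c\le\nabla^2h_D(\cdot,1)\le C$ near $0$.
\end{lem}

\begin{proof}
\emph{Step 1.} Approximation.

\medskip

Let $\ell=\delta(y_n+\delta)$ and $S=\{v<\ell\}$. By Lemma \ref{lem:upper}, $S$ shrinks to $\{0\}$ as $\delta\to0$. Fix $\delta<b_0$ so small that $S\subset B_1$, $\ell\le1$ on $S$, and $\overline S$ meets no $K_l$ with $P_l\notin F$. Then $\det\nabla^2v=\chi_{\{v>g\}}$ in $S$.

For small $\theta>0$, take a smooth function $\tilde g(q)$ with $|\tilde g-g|\le\theta$. Take also a smooth nondecreasing function $f$ with $f=\theta^{2n}$ on $(-\infty,2\theta]$ and $f=1$ on $[3\theta,\infty)$. By Schauder's fixed point theorem there is a generalized solution $v_\theta$ of
\[
\det\nabla^2v_\theta=f(v_\theta-\tilde g)\quad\mbox{in }S,\qquad v_\theta=\ell\quad\mbox{on }\pa S .
\]
It is smooth in $S$ by \cite{C1,C2}, since the boundary values are affine and $f$ is smooth and positive. We claim that
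\be\label{eq:approx}
v-\theta^2\le v_\theta\le v+4\theta,\qquad v_\theta\ge(1-\theta)g+\theta\ell-\theta^2 .
\ee
Where $v_\theta>v+4\theta$ we have $f=1$, so the upper bound follows by comparison. For the lower bounds, compare with $v+\Pi$ and with $(1-\theta)g+\theta\ell+\Pi$, where $\Pi=\theta^2(|y|^2-1)/2$. Both are at most $\ell$ on $\pa S$. On the set where $v_\theta<v+\Pi$, either $v>g$ or $f=\theta^{2n}$. On the set where $v_\theta<(1-\theta)g+\theta\ell+\Pi$, we have $f=\theta^{2n}$. In both cases the comparison function is a subsolution on that set, and \eqref{eq:approx} follows.

\medskip

\emph{Step 2.} The level sets of $v_\theta$ are graphs.

\medskip

The set $\{v=g\}$ contains a neighborhood of $-\delta e_n$. This is clear if $k=0$. If $k=1$, the bodies $K_i$ and $K_j$ lie on opposite sides of $\{q=0\}$, have interior points, and contain a disc of that hyperplane around $-\delta e_n$. So each contains a half ball around this point.

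The compact sets $S'=\{v\le\delta'(y_n+2\delta')\}$ shrink to $\{0\}$ as $\delta'\to0$. We may therefore fix $\delta',r_0>0$ such that $S'\subset S$ and, for $y=(q,p,y_n)\in S'$,
\[
\ell-g\ge\delta^2/2,\qquad \big(q,\,p+\tilde p,\,-\delta+g(q)/\delta\big)\in\{v=g\}\quad\mbox{whenever }|\tilde p|\le r_0 .
\]
At these last points $v=g=\ell$. So they lie on $\pa S$, and $v_\theta=g(q)$ there. On the other hand, \eqref{eq:approx} gives $v_\theta(y)>g(q)$ when $\theta<\delta^2/2$. By convexity,
\be\label{eq:slope}
0<\pa_nv_\theta\le C,\qquad|\nabla_pv_\theta|\le C\,\pa_nv_\theta\quad\mbox{in }S',
\ee
with $C$ independent of $\theta$.

For small $\theta$, the convex set $O=\{y\in S:v_\theta<\delta'(y_n+\delta')\}$ lies in $S'$. On $\overline O$ we use $(q,p,\sigma)$, with $\sigma=v_\theta$, as coordinates, and we regard $w=-y_n$ as a function of them. It has positive definite Hessian, and $|\nabla_pw|\le C$ by \eqref{eq:slope}. Put $t=-w_\sigma=1/\pa_nv_\theta$. Computing the Gauss curvature of the graph in the two ways gives
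\be\label{eq:level}
\log\det\nabla^2w=(n+2)\log t+\log f(\sigma-\tilde g(q)).
\ee
The function $\eta=\delta'-\sigma/\delta'-w$ is positive in $O$ and vanishes on $\pa O$.

\medskip

\emph{Step 3.} A Pogorelov type estimate.

\medskip

Let $e$ be a unit vector in the $p$ variables, and let $\kappa=w_{ee}$. We show that $\eta\kappa\le C$. Put $\cL=w^{ij}\pa_{ij}+(n+2)t^{-1}\pa_\sigma$. By \eqref{eq:level} and \eqref{eq:slope},
\[
\cL w_e=0,\qquad\cL\kappa=w^{ij}w^{lm}w_{ile}w_{jme}-(n+2)\frac{t_e^2}{t^2},\qquad\cL\eta=2-\frac{n+2}{\delta't}\ge-C .
\]
Fix $\mu>0$, independent of $\theta$, with $\mu w_e^2\le1$. Consider a maximum point of
\[
\log\kappa+\log\eta+\mu w_e^2/2 .
\]
Choose a basis whose first vector is $e$ and in which $\nabla^2w$ is diagonal at this point. Put $d_i=w_{1ii}/w_{ii}$. Then $\sum d_i=(n+2)t_1/t$, and the Cauchy-Schwarz inequality gives
\[
(n+2)\frac{t_1^2}{t^2}=\frac{(\sum d_i)^2}{n+2}\le\frac{d_1^2}{3}+\sum_{i\ge2}d_i^2 .
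\]
Hence
\[
\cL\log\kappa\ge-\frac{d_1^2}{3\kappa}+\sum_{i\ge2}\frac{\kappa_i^2}{\kappa^2w_{ii}} .
\]
Since $\eta_1=-w_1$, the first derivative conditions read
\[
d_1=\frac{w_1}{\eta}-\mu w_1\kappa,\qquad\frac{\kappa_i}{\kappa}=-\frac{\eta_i}{\eta}\quad(i\ge2).
\]
The sum over $i\ge2$ above therefore cancels the corresponding terms of $\cL\log\eta$. Using $\cL(w_1^2/2)=\kappa$, we obtain
\[
0\ge\mu\kappa-\frac C\eta-\frac{w_1^2}{\eta^2\kappa}-\frac{d_1^2}{3\kappa}\ge\frac{\mu\kappa}{3}-\frac C\eta-\frac{5w_1^2}{3\eta^2\kappa}.
\]
Thus $\eta\kappa\le C$ at the maximum point, and hence throughout $O$.

\medskip

\emph{Step 4.} Passage to the limit.

\medskip

Choose $r_1>0$ so that $(0,p,-\delta'/4)\in D$ for $|p|\le r_1$. Fix $0<\sigma\le\delta'^2/4$. For small $\theta$, the vertical ray issuing upward from such a point reaches the level $v_\theta=\sigma$ inside $\{\eta\ge\delta'/2\}$. So $0\le\nabla_p^2w(0,p,\sigma)\le C$ for $|p|<r_1$. Let $\theta\to0$ and then $\sigma\to0$. We find that $\pa D$ is given near $0$ by $y_n=-w_0(p)$, with $0\le\nabla^2w_0\le C$. Near $0$, the function $h_D(\cdot,1)$ is the Legendre transform of $w_0$. Together with Lemma \ref{lem:upper}, this completes the proof.
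\end{proof}

\subsection{Growth of the solution and size of its Hessian}

For small $\xi\in\R^{n-k-1}$, put $y(\xi)=\nabla h_D(\xi,1)$ and
\[
u^\xi(z,x'',s)=u(z,x''+s\xi,s)-y(\xi)\cdot(x''+s\xi,s).
\]
Since $y(\xi)\to0$ as $\xi\to0$, Lemma \ref{lem:upper} holds for $u^\xi$ with uniform constants. By \eqref{eq:hD}, Lemma \ref{lem:lower}, and the fact that $-b_0e_n$ is interior to $D$,
\be\label{eq:below}
u^\xi\ge c\min\{|x''|^2/s,\ |x''|\}\quad\mbox{if }s>0,\qquad u^\xi\ge c|s|\quad\mbox{if }s\le0 .
\ee

\begin{prop}\label{prop:scale}
Let $z_0<1$. The following hold uniformly for $|z|\le z_0$ and for small $\xi$, $\va$ and $\lambda>0$.
\begin{itemize}
\item[(i)] The supremum of $s$ on $\{u^\xi<\va s\}$ is $\approx\va^{1/(\gamma-1)}$.
\item[(ii)] $u^\xi(z,0,\lambda)\approx\lambda^\gamma$.
\item[(iii)] On a ball of fixed size around $(z,0,1)$, the function
\[
\tilde u(\cdot,x'',s)=\lambda^{-\gamma}u^\xi\big(\cdot,\lambda^{(\gamma+1)/2}x'',\lambda s\big)
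\]
has bounded derivatives of every order and uniformly positive Hessian.
\end{itemize}
\end{prop}

\begin{proof}
We drop the superscript $\xi$ and put $s_\va=\sup_{T_\va}s$. This is positive by \eqref{eq:hD}. The function $u$ is nonnegative, and $|\nabla^2u|\le C/s$ in $T_{\va_0}$. Following the line of steepest descent in $x''$, we obtain
\be\label{eq:sqrt}
|\nabla_{x''}u|^2\le Cu/s\quad\mbox{in }T_{\va_0}.
\ee

Let $(z,x'',s)\in T_\va$. By \eqref{eq:sqrt}, $u\le C\va s$ on the disc of radius $\sqrt\va\,s$ around this point in the $x''$ variables. The same bound holds on the convex hull of this disc and $F$. By (A),
\[
s^{n-k}\va^{(n-k-1)/2}\le C(\va s)^{n/2}.
\]
Hence $s_\va\le C\va^{1/(\gamma-1)}$.

For the reverse inequality, \eqref{eq:below} gives
\be\label{eq:box}
T_\va\subset\{|z|\le C,\ |x''|\le C\sqrt\va\,s,\ 0<s\le s_\va\}.
\ee
If $\va'<\va$, then $\max(\va s-u)\ge(\va-\va')s_{\va'}$. By (C),
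\[
\big((\va-\va')s_{\va'}\big)^{n/2}\le Cs_\va^{n-k}\va^{(n-k-1)/2}.
\]
Put $\va_j=\va(1+2^{-j})/2$ and $X_j=s_{\va_j}\va^{-1/(\gamma-1)}$. Then
\[
X_{j+1}\le C2^jX_j^{2-2k/n}.
\]
The exponent exceeds $1$. If $X_0$ were below a fixed small constant, then $X_j\to0$, contrary to $s_{\va/2}>0$. This proves (i).

The lower bound in (ii) follows from (i). For the upper bound, fix a small $t_0>0$ and take $\va\approx\lambda^{\gamma-1}$ so that $T_\va$ contains a point $(\bar z,x'',s)$ with $s\ge\lambda/t_0$. By \eqref{eq:box} and \eqref{eq:sqrt}, $u(\bar z,0,s)\le C\va s$. If $t_0$ is small in terms of $z_0$, then $(z,0,\lambda)$ is a convex combination of $(\bar z,0,s)$, with weight $\lambda/s$, and a point of $F$. Thus $u(z,0,\lambda)\le C\va\lambda\le C\lambda^\gamma$.

Finally, $(\gamma+1)(n-k-1)+2=n\gamma$, so $\tilde u$ solves $\det\nabla^2\tilde u=1$ away from the masses. Let $\Lambda$ be a large constant. By (i) and \eqref{eq:box}, the set $\{\tilde u<\Lambda s\}$ lies in a fixed ball, and it contains no mass. By (ii), $\tilde u-\Lambda s\le-\Lambda/2$ at $(z,0,1)$. Now (iii) follows from (C).
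\end{proof}

\section{Vertex singularities}\label{sec:vertex}

\subsection{Smoothness in a regular direction}\label{sec:smooth}

We keep the normalization of Section \ref{sec:twosided}, with $k=0$, and put $\psi(\xi,s)=u(s\xi,s)/s$.

\begin{prop}\label{prop:smooth}
Near $(0,0)$, the function $\psi$ is a smooth function of $(\xi,s^n)$ up to $s=0$, and $\nabla^2_\xi\psi\ge c$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:scale}, $c\le\nabla_\xi^2\psi\le C$. Let $\phi$ be the Legendre transform of $\psi$ in $\xi$, with dual variable $p$. Since $\nabla_\xi\psi(0,s)\to0$ as $s\to0$, it is defined for all small $p$ and small $s>0$. The function $s\phi$ is the Legendre transform of $u$ in $x''$, so
\[
(s\phi)_{ss}+s^{n-1}\det\nabla_p^2\phi=0 .
\]
In the variable $\tau=\frac2ns^{n/2}$ this becomes
\be\label{eq:phi}
\phi_{\tau\tau}+\frac b\tau\phi_\tau+\det\nabla_p^2\phi=0,\qquad b=1+\frac2n .
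\ee

Let $\tilde\phi$ be formed in the same way from the function $\tilde u$ of Proposition \ref{prop:scale}. Up to an affine function of $p$, the function $\phi(p,s)$ equals $\lambda^n\tilde\phi((p-p_1)/\lambda^{n/2},s/\lambda)$, where $p_1$ is the $p$-component of $y(\xi)$. Therefore, on a box $\{|p|<r,\ 0<\tau<r\}$,
\be\label{eq:conormal}
c\le\nabla_p^2\phi\le C,\qquad|\phi_\tau|\le C\tau,\qquad|\nabla_{p,\tau}^j\phi|\le C_j\tau^{2-j}\quad(j\ge2).
\ee
All estimates below are meant on an arbitrary smaller box.

Let $U$ be the cofactor matrix of $\nabla_p^2\phi$, and let $\Phi=-\phi_\tau/\tau$. The function $\Phi$ is bounded. Differentiating \eqref{eq:phi} in $\tau$ gives
\[
\cL\Phi:=\Phi_{\tau\tau}+\frac a\tau\Phi_\tau+U^{ij}\Phi_{p_ip_j}=0,\qquad a=b+2>3 .
\]
We shall use the identity $\cL\tau^\beta=\beta(\beta+a-1)\tau^{\beta-2}$. In particular, $\cL\tau^{-2}<0$.

\medskip

\emph{Step 1.} H\"older continuity of $\Phi$.

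\medskip

Suppose $Z\ge0$ solves an equation of this form in $\{|p|<1,\ 0<\tau<1\}$, and $Z(0,1/2)\ge1/2$. Choose $K$ with $\cL(K\tau^2-|p|^2)\ge0$, and then $\tau_0<1$ with $K\tau_0^2\le1/4$. The Krylov-Safonov Harnack inequality \cite{GT} gives $Z\ge c$ on $\{|p|\le3/4,\ \tau=\tau_0\}$. On $\{|p|<3/4,\ 0<\tau<\tau_0\}$, compare $Z$ with the subsolution
\[
c\,(1/4-|p|^2+K\tau^2)-\va\tau^{-2},
\]
and let $\va\to0$. We find $Z\ge c/8$ for $|p|\le1/4$ and $\tau\le\tau_0$.

After scaling, this shows that the oscillation of $\Phi$ decays geometrically on boxes centered on $\{\tau=0\}$. By interior estimates and \eqref{eq:conormal}, there is $\mu\in(0,1)$ such that
\be\label{eq:Hmu}
|\nabla_p^j\Phi|\le C_j(1+\tau^{\mu-j})\quad\mbox{for all }j\ge0 .
\ee

\medskip

\emph{Step 2.} Tangential derivatives.

\medskip

Suppose that \eqref{eq:Hmu} holds for a noninteger $\mu>0$. We show that it holds for every noninteger $\mu'$ with $\mu<\mu'<\mu+\min\{\mu,1\}$. Integrating $\phi_\tau=-\tau\Phi$ from a fixed positive value of $\tau$ gives $|\nabla_p^{j+2}\phi|\le C_j(1+\tau^{\mu-j})$. Hence $\nabla_p^jU$ satisfies the same bound.

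Let $Z$ be a derivative of $\Phi$ in $p$ of order $l>\mu$, and let $\chi(p)$ be a cut-off function. Then $\cL Z$ is a sum of products of $\nabla_p^jU$ and $\nabla_p^{l+2-j}\Phi$ with $1\le j\le l$. It follows that
\be\label{eq:gain}
|\cL Z|+|\cL(\chi Z)|\le C\tau^{\beta-2},\qquad\beta=\mu'-l .
\ee

If $\mu<l<\mu+2$, then $\beta\in(-2,1)\setminus\{0\}$ and $Z=o(\tau^{-2})$. The maximum principle gives
\[
|\chi Z|\le C_1-C_2\tau^\beta/\beta+\va\tau^{-2}
\]
for suitable $C_1,C_2$ and every $\va>0$. Hence $|Z|\le C(1+\tau^{\mu'-l})$. The larger of the two integers $l$ in this range exceeds $\mu'$. Starting from it, \eqref{eq:gain} and the interior gradient estimate on balls of radius $\tau/2$ give the required bound for all higher orders, by induction. The derivatives of order less than $\mu$ are already bounded.

Thus \eqref{eq:Hmu} holds for arbitrarily large $\mu$, and all derivatives of $\phi$ in $p$ are bounded.

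\medskip

\emph{Step 3.} Normal derivatives.

\medskip

Put $J=\det\nabla_p^2\phi$. By \eqref{eq:phi}, $(\tau^b\phi_\tau)_\tau=-\tau^bJ$, and $\tau^b\phi_\tau\to0$ as $\tau\to0$. In the variable $\omega=s^n=n^2\tau^2/4$, this gives
\[
\phi_\omega(p,\omega)=-\frac2{n^2}\int_0^1t^bJ(p,t^2\omega)\,\ud t .
\]
By induction on the number of derivatives in $\omega$, all derivatives of $\phi$ in $(p,\omega)$ are bounded. Since $\nabla_p^2\phi\ge c$, the Legendre transform $\psi$ is smooth in $(\xi,\omega)$ up to $\omega=0$.
\end{proof}

\subsection{The expansion at a vertex}

\begin{proof}[Proof of Theorem \ref{thm:vertex}]
By Proposition \ref{prop:corner}, every direction outside $\Sigma_i$ is regular. So Proposition \ref{prop:smooth} applies near it. Undoing the linear change of variables, we get
\[
u(P_i+r\theta)=u(P_i)+r\Psi(\theta,r^n),
\]
where $\Psi$ is smooth, $\Psi(\cdot,0)=h_i$, and $A>0$. The failure of $C^{1,\alpha}$ regularity on $\Sigma_i\setminus\{0\}$ follows from Proposition \ref{prop:rough} and homogeneity. At the origin $h_i$ is not differentiable, since $|K_i|>0$. This proves (i).

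Write $\Psi=h_i+r^nh^{(1)}+O(r^{2n})$. In polar coordinates, the tangential block of $\nabla^2u$ is $r^{-1}(A+O(r^n))$. The mixed entries are $O(r^{n-1})$, and
\[
u_{rr}=n(n+1)h^{(1)}r^{n-1}+O(r^{2n-1}).
\]
Letting $r\to0$ in $\det\nabla^2u=1$ gives $n(n+1)h^{(1)}\det A=1$. This proves (ii).
\end{proof}

\section{Edge singularities}\label{sec:edge}

\subsection{General Lipschitz edges}

\begin{proof}[Proof of Theorem \ref{thm:edge}]
We apply Section \ref{sec:twosided} with $k=1$ and $\gamma=n/2$. Every direction is regular, and finitely many of the neighborhoods considered there cover $\mathbb S^{n-2}$. Part (i) follows from Lemma \ref{lem:lower}. Part (ii) follows from Proposition \ref{prop:scale}, which says that $u^\xi(z,0,\lambda)\approx\lambda^{n/2}$ and, as quadratic forms,
\[
\nabla^2u^\xi(z,0,\lambda)\approx\lambda^{n/2}\,\ud z^2+\lambda^{-1}|\ud x''|^2+\lambda^{n/2-2}\,\ud s^2 .
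\]

The upper bound in (iii) follows from (ii), because $h(1,x')\le u(0,x')$. For the lower bound, replace $u$ by $u^\xi$. We must show that $h(1,0,s)\ge cs^{n/2}$ for small $s>0$.

Given a small $\va>0$, put $s_0=\va^{1/(\gamma-1)}$ and $H=\va s_0=s_0^{n/2}$. By Proposition \ref{prop:scale}(i) and \eqref{eq:below}, $|s|\le Cs_0$ on $\{u\le H\}$. Let $E_H$ be the set of Lemma \ref{lem:translate} for the vertex $-e_1$. Then $c\va e_n\in E_H$. We apply \eqref{eq:bulge} with $\zeta=-e_1$ and $e=e_n$, and obtain $y\in\pa u(-e_1)$ with
\[
y_n\ge c\va,\qquad|q|\le CH .
\]
The constants are uniform in $\xi$, since $D$ is compact and $\pa v$ is constant on it. For a large fixed $\Lambda$,
\[
h(1,0,\Lambda s_0)\ge q+\Lambda s_0y_n\ge(c\Lambda-C)H\ge s_0^{n/2}.
\]
This completes the proof.
\end{proof}

\subsection{Two masses}

We first justify the normalization. After a unimodular affine change of variables and subtraction of an affine function, $u-|x|^2/2\to0$ at infinity and the two masses lie on the $x_1$-axis. By uniqueness \cite{JX}, $u$ is invariant under the orthogonal maps fixing this axis. Rescaling $z$ and $x'$ separately, translating in $z$, and subtracting an affine function of $z$, we arrive at the setting of Theorem \ref{thm:two}.

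\begin{proof}[Proof of Theorem \ref{thm:two}]
Put $\alpha=n/2$ and $\kappa=R^{2-n}$. For $\rho>0$ the equation reads
\[
u_\rho^{n-2}\big(u_{\rho\rho}u_{zz}-u_{\rho z}^2\big)=\rho^{n-2}.
\]
By Proposition \ref{prop:scale}, the functions $\lambda^{-\alpha}(u(z,\lambda\rho)-R\lambda\rho)$ are precompact in $C^\infty_{loc}(\{|z|<1,\ \rho>0\})$ as $\lambda\to0$. Every limit $W$ has positive definite Hessian and satisfies
\be\label{eq:limit}
\det\nabla^2W=\kappa\rho^{n-2},\qquad c\rho^\alpha(1-|z|)^{1-\alpha}\le W\le C(z)\rho^\alpha,
\ee
with $C(z)$ locally bounded. The lower bound comes from Theorem \ref{thm:edge}(iii), since $u$ lies above its tangent cones. A direct computation shows that $W_0=\rho^\alpha G^{1-\alpha}$ has the same properties. It remains to prove that $W=W_0$.

Since $W\to\infty$ as $|z|\to1$, its Legendre transform $W^*(q,\rho)$ in $z$ is smooth on $\R\times(0,\infty)$. It satisfies the linear equation
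\be\label{eq:grushin}
W^*_{\rho\rho}+\kappa\rho^{n-2}W^*_{qq}=0 .
\ee
The function $z=W^*_q$ also solves \eqref{eq:grushin}, and takes values in $(-1,1)$. By \eqref{eq:limit}, it tends to the sign of $q_0$ at each boundary point $(q_0,0)$ with $q_0\ne0$.

Thus $Z=W_q^*-(W_0^*)_q$ is a solution of \eqref{eq:grushin} with $|Z|\le2$ that vanishes on $\{\rho=0\}$ away from the origin. With $c_1=2\kappa/(n(n-1))$, the functions
\[
B_0=\Big(q^2+\frac{\kappa\rho^n}{\alpha^2}\Big)^{-\frac{n-2}{2n}},\qquad B_L=\frac{q^2-c_1\rho^n}{L^n}+(1+c_1)\frac\rho L
\]
solve \eqref{eq:grushin} and are nonnegative on $\{|q|<L^\alpha,\ 0<\rho<L\}$. The first tends to infinity at the origin. The second is at least $1$ where $|q|=L^\alpha$ or $\rho=L$. The maximum principle gives $|Z|\le\va B_0+2B_L$. Letting $\va\to0$ and $L\to\infty$, we get $Z=0$.

Hence $W_z=(W_0)_z$, and $W-W_0$ depends only on $\rho$. The equation in \eqref{eq:limit} shows that this function is affine. It is $O(\rho^\alpha)$ with $\alpha>1$, so it vanishes.
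\end{proof}

\end{document}
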